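# Persistency Equals Half-Integrality in Energy Minimization

Claude

*Autonomous unpublished manuscript*

## Abstract

The LP relaxation of a quadratic pseudo-Boolean function is half-integral and persistent: variables that are integer in a relaxed optimum keep their values in some discrete optimum. We determine which classes of energies share these properties, for any number of labels and terms of any order. Let the terms come from a fixed set of finite-valued functions whose unary members can favor each label. We show that exactly one of two cases occurs. In the first, the relaxation is persistent, its optimal value is half-integral for integer costs, and exact minimization is fixed-parameter tractable in the integrality gap. In the second, persistency fails, relaxed optima need unbounded denominators, and it is NP-hard even to decide whether the gap is zero. When arbitrary unary terms are allowed, we list the persistent pairwise classes explicitly.

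## 1 Introduction

**Energy Minimization.** Let $L$ be a set of $K\ge2$ *labels*. A *language* $\Gamma$ is a finite or infinite set of functions $f\colon L^n\to\mathbb Q$ of arbitrary arities $n\ge1$. A *$\Gamma$-energy* on a finite set of variables $\mathcal V$ is a function

$$E(x)=f_0+\sum_c f_c(x_c),\qquad x\in L^{\mathcal V}.\tag{1}$$

Here $f_0\in\mathbb Q$, each *term* $f_c$ is a positive rational multiple of a member of $\Gamma$, and $x_c$ is a tuple of distinct variables. Minimizing (1) is also known as the finite-valued constraint satisfaction problem over $\Gamma$.

**Partial Optimality.** The standard LP relaxation replaces the label $x_s$ by a distribution $m_s$ on $L$. Variable $s$ is *integer* if $m_s$ is concentrated on one label. We call $\Gamma$ *weakly persistent* if, for every $\Gamma$-energy and every relaxed optimum, some optimal labeling agrees with that optimum on all its integer variables. We call it *strongly persistent* if a variable with the same integer value in all relaxed optima takes that value in all optimal labelings.

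**Related Work.** Nemhauser and Trotter [16] proved half-integrality and persistency for vertex packing. Hammer et al. [4] did so for quadratic pseudo-Boolean functions (roof duality). For higher orders, Adams et al. [1] gave sufficient conditions on dual multipliers. Kolmogorov [10] showed that *totally* half-integral relaxations of pseudo-Boolean functions correspond to bisubmodular functions and are persistent. Limits of persistency are known for stable set formulations [19] and for integer programs with two variables per inequality [8].

The languages whose relaxation is always tight were characterized by Kolmogorov, Thapper and Živný [11], and all other finite-valued languages are NP-hard [23]. At the opposite end, Průša and Werner showed that the relaxation can encode any linear program [17], even for the Potts model [18].

**Multi-label energies.** Kovtun [12] and Kohli et al. [9] obtain persistent labels from auxiliary submodular or binary problems. Shekhovtsov [21, 22] unified these and other methods through *relaxed-improving mappings*, which certify persistency on a given instance. He also observes that relaxations are rarely persistent as a whole. Our starting point is the question of when they are.

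Known sufficient conditions for half-integrality or persistency include Hochbaum's framework [6], $k$-submodular relaxations [7] and L-extendable functions [5]. Iwata, Wahlström and Yoshida [7] turned the two properties into fixed-parameter algorithms. Both they and Lee and Wahlström [13] identify finding such relaxations as the main obstacle to this method. We know of no earlier characterization of either property for general languages.

**Contribution.** We divide languages into *tame* and *wild* ones, according to whether the relaxation can express the constraint "exactly one of three". This single obstruction decides all the properties in Table 1 (Theorems 1–4). The only assumption is that each label can be made the unique minimizer of a sum of unary terms.

| | tame | wild |
|---|---|---|
| weak and strong persistency | hold | fail |
| relaxed minimum for integer costs | in $\frac12\mathbb Z$ | unbounded denominators |
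| denominators needed in a relaxed optimum | a power of two, at most $K$ | unbounded |
| deciding whether the relaxation is tight | polynomial | NP-hard |
| minimization with integer costs and gap $g$ | $K^{2g}\cdot\mathrm{poly}$ | NP-hard for $g=0$ |

*Table 1: The two classes of languages.*

In particular, half-integrality alone implies persistency. Every persistency of a tame language is certified by a relaxed-improving mapping, so the sufficient condition of [21] is complete for these languages.

In §3 we move a relaxed optimum onto sets of labels where unary costs can be applied with either sign. In §4 we show that on these sets a tame language behaves like roof duality. The main difficulty is that an optimal labeling may lie far from these sets. In §5 we move it to the relaxed optimum along a path obtained from a fixed-point theorem.

## 2 Background

**LP Relaxation.** Let $\Delta(S)$ be the set of distributions on $S$. Put $\Delta=\Delta(L)$, and let $\delta_a$ be the point mass at $a$. For $f\colon L^n\to\mathbb Q\cup\{\infty\}$ and $m\in\Delta^n$ define

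$$\hat f(m)=\min\{\mathbb E_\nu f:\ \nu\in\Delta(L^n)\text{ has marginals }m_1,\dots,m_n\}.$$

The relaxation of (1) is

$$\mathrm{LP}(E)=\min_{m\in\Delta^{\mathcal V}}\hat E(m),\qquad \hat E(m)=f_0+\sum_c\hat f_c(m_c).$$

This is the usual linear program over the local polytope $\Lambda$, with the local distributions minimized out. We identify a labeling with its tuple of point masses. The *gap* is $\min E-\mathrm{LP}(E)$, and the relaxation is *tight* if the gap is zero.

We use a standard fact about linear programs.

**(Lex)** For finite-valued energies $A,B$ and all large $M$, the minimizers of $M\hat A+\hat B$ are exactly the minimizers of $\hat B$ among the minimizers of $\hat A$.

**Anchors.** Throughout, $\Gamma$ is assumed to be *anchored*: for every $a\in L$ there is a one-variable $\Gamma$-energy $w_a$ with $w_a(a)=0$ and $w_a(b)\ge1$ for $b\ne a$.

This assumption is mild. Suppose $\Gamma$ is finite and closed under fixing arguments. By the theorem of the alternative, a label without an anchor is dominated in every term by a fixed mixture of the other labels. Deleting it changes neither $\min E$ nor $\mathrm{LP}(E)$.

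## 3 Gadgets

We adapt the notion of expressibility [3] so that it is exact for the relaxation as well. A relation is identified with the function equal to $0$ on it and $\infty$ elsewhere. We write $v|_S$ for the function equal to $v$ on $S$ and $\infty$ elsewhere.

**Definition 1.** A function $h\colon L^n\to\mathbb Q\cup\{\infty\}$, finite somewhere, is *expressible* if there are $\Gamma$-energies $A,B$ on common variables, with $n$ distinct *port* variables, such that:

- **(G1)** every minimizer $m$ of $\hat A$ satisfies $\hat B(m)\ge\hat h(m_{\rm ports})$;
- **(G2)** every $z$ with $h(z)<\infty$ extends from the ports to a labeling $x$ that minimizes $\hat A$ and has $B(x)=h(z)$.

We call $(A,B)$ a *gadget* for $h$. Members of $\Gamma$ are expressible. Positive rational scaling and adding rational constants preserve expressibility.

**Lemma 1.** Suppose $(A,B)$ satisfies (G1) and (G2) for $h$, its terms are arbitrary expressible functions, and $\min\hat A<\infty$. Then $h$ is expressible. In particular, the following are expressible:

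(a) the set of minimizers of an expressible function;

(b) a sum of expressible functions whose factor graph is a forest, minimized over some of its variables, provided the result is finite somewhere.

*Proof.* Replace each term by its gadget $(A_c,B_c)$, using fresh non-port variables. Let $A_0$ be the sum of all $A_c$. Let $A_1$ and $B_1$ be obtained from $A$ and $B$ by substituting the $B_c$.

A labeling from (G2) extends to one that minimizes every $\hat A_c$ and has $A_1=A$ and $B_1=B$. Hence each minimizer $m$ of $\hat A_0$ minimizes every $\hat A_c$. It therefore satisfies $\hat A_1(m)\ge\hat A(m)$ and $\hat B_1(m)\ge\hat B(m)$. So the extended labelings minimize $\hat A_1$ over $\operatorname{argmin}\hat A_0$, and every such minimizer restricts to a minimizer of $\hat A$. By (Lex), $(MA_0+A_1,B_1)$ is a gadget for $h$ when $M$ is large.

For (a), take the function as $A$ and put $B=0$. For (b), take the sum as $B$ and put $A=0$. On a forest, consistent local distributions glue to a distribution on labelings, which gives (G1). ∎

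**Definition 2.** $\Gamma$ is *wild* if the relation $\{(q,p,p),(p,q,p),(p,p,q)\}$ is expressible for some labels $p\ne q$. Otherwise it is *tame*.

### 3.1 Free Sets

Let $U$ be the set of expressible functions $L\to\mathbb Q$. It is countable and closed under nonnegative rational combinations. It contains the constants and the anchors. Singletons are expressible, so $U$ also contains every *section* of $f\in\Gamma$, obtained by fixing all arguments but one.

Enumerate $U=\{u_1,u_2,\dots\}$ so that $u_1,\dots,u_d$ span its linear hull, and put $w_0=u_1+\dots+u_d$. For distributions, write $m'\preceq m$ if $\langle u,m'\rangle\le\langle u,m\rangle$ for all $u\in U$. The anchors show that $m\preceq\delta_a$ implies $m=\delta_a$.

**Definition 3.** An *edge* is an expressible two-element subset of $L$. A nonempty set $S\subseteq L$ is *free* if $(-u)|_S$ is expressible for every $u\in U$. A *cell* is a set $\operatorname{argmin}(w_0+\sum_l\lambda_lu_l)$, where the sum is finite and the $\lambda_l\ge0$ are real. A distribution is *free* if its support lies in a free set. A tuple of distributions is free if all its entries are.

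If $S$ is free, then $v|_S$ is expressible for every rational $v\in\operatorname{span}U$.

**Statement 1.** (a) The edges form a connected graph on $L$. Every rational function restricted to an edge is expressible.

(b) Singletons, cells and nonempty intersections of free sets are free. So is the set of minimizers of a rational $v\in\operatorname{span}U$ over a free set.

*Proof.* (a) Consider the polyhedron $\operatorname{conv}\{(w_b(a))_{b\in L}:a\in L\}+\mathbb R_+^L$. The labels give its distinct vertices, and its bounded edges connect them. Each bounded edge minimizes a positive rational combination of anchors. On $\{p,q\}$, every function is a nonnegative combination of $w_p$ and $w_q$ plus a constant.

(b) A cell $S$ is specified by rational linear equations and inequalities in $\lambda$, so we may take $\lambda$ rational. Then $S=\operatorname{argmin}(w_0+u)$ with $u\in U$. For $l\le d$, the function $-u_l$ agrees on $S$, up to a constant, with $u+w_0-u_l\in U$. Hence $S$ is free. The other cases follow directly from Lemma 1. ∎

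The next proof uses the known fact that rational points of $\Lambda$ come from labelings of finite covers [24].

**Lemma 2.** Let $m^*$ be a relaxed optimum of $E$. There is a free relaxed optimum $h$ that agrees with $m^*$ on the integer variables of $m^*$.

*Proof.* Among the relaxed optima, first minimize $\langle w_a,m_s\rangle$ for each $s$ with $m^*_s=\delta_a$. Then minimize successively all $\langle u_l,m_s\rangle$ with $l\le d$ and $s\in\mathcal V$. By (Lex), the resulting polytope $O$ equals $\operatorname{argmin}\hat A$, where $A$ is $E$ plus unary terms from $U$. Every $\langle u,m_s\rangle$ with $u\in U$ is constant on $O$.

Choose a rational $h\in O$ with maximal supports, together with rational optimal local distributions. For a common denominator $N$, represent these as the laws of maps $g_s\colon[N]\to L$ and $g_c\colon[N]\to L^c$ under the uniform distribution. There are permutations $\omega_{cs}$ of $[N]$ with $g_c(k)_s=g_s(\omega_{cs}k)$.

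Define an energy $A'$ with variables $(s,\sigma)$, where $\sigma$ ranges over the permutations of $[N]$. For every term $c$ of $A$ and every $\sigma$, put a copy of the term on the variables $(s,\omega_{cs}\sigma)$, $s\in c$. By convexity, averaging over $\sigma$ sends a relaxed labeling $m'$ of $A'$ to one of $A$ with value at most $\hat A'(m')/N!$. Each labeling $x^k_{s,\sigma}=g_s(\sigma k)$ has value $N!\min\hat A$. So every $x^k$ minimizes $\hat A'$, and every minimizer of $\hat A'$ averages to a point of $O$.

Fix $s$ and $u\in U$. Take $(s,\mathrm{id})$ as the port and put

$$B=\sum_{\sigma\ne\mathrm{id}}u(x_{s,\sigma})-N!\,\langle u,h_s\rangle .$$

At a minimizer $m'$ of $\hat A'$, the port is supported in $\operatorname{supp}h_s$, and $\hat B(m')=-\langle u,m'_{s,\mathrm{id}}\rangle$. The labelings $x^k$ realize every label of $\operatorname{supp}h_s$ at the port. By Lemma 1, $\operatorname{supp}h_s$ is free. ∎

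### 3.2 Bits

**Definition 4.** A *bit* is a function $\beta\colon L\to\{\pm1\}$ of the form $\beta(a)=\operatorname{sign}(G(a,p)-G(a,q))$. Here $\{p,q\}$ is an edge, $G$ is expressible and finite exactly on $L\times\{p,q\}$, and the difference never vanishes. The real span of the bits is denoted $W$.

The constants $\pm1$ are bits, and the negative of a bit is a bit. For $z\in L^n$, let $b(z)$ be the vector of all values $\beta(z_j)$. The *bit means* of a distribution on $L^n$ are the entries of $\mathbb E\,b(z)$. They depend only on its marginals.

**Statement 2.** (a) $W\subseteq\operatorname{span}U$.

(b) For a bit $\beta$ and a free set $S$, the *graph* of $\beta$ on $S$ is expressible. It relates $a\in S$ to $q$ if $\beta(a)=1$ and to $p$ otherwise.

(c) All sections of $f\in\Gamma$ in position $j$ lie in one coset of $W$. We denote it $W_j$.

*Proof.* For rational $t$, the function $v_t=\min(G(\cdot,p),G(\cdot,q)+t)$ lies in $U$. For small $t$ we have $v_t-v_0=t(1+\beta)/2$, which gives (a). The graph in (b) is the set of minimizers of $G(a,e)+(-v_0)|_S(a)$.

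For (c), by Statement 1 it suffices to compare two sections whose fixed arguments differ along one edge. Their difference is $g=G(\cdot,p)-G(\cdot,q)$ with $G$ expressible. For every rational $t$ that is not a value of $g$, the function $\operatorname{sign}(g-t)$ is a bit. These bits span a space containing $g$. ∎

By (c), if $\varphi_j\in W_j$ for all $j$, then

$$f(z)-\sum_j\varphi_j(z_j)\quad\text{depends on }z\text{ only through }b(z).\tag{2}$$

**Lemma 3.** Fix $f\in\Gamma$, a position $i$, and free sets $S_j$ for $j\ne i$. For $\varphi_j\in W_j$ define the *transform*

$$\psi(a)=\min\Big\{f(z)-\sum_{j\ne i}\varphi_j(z_j):\ z_i=a,\ z_j\in S_j\text{ for }j\ne i\Big\},\qquad a\in L .$$

Then $\psi\in W_i$. If the $\varphi_j$ are rational, then also $\psi\in U$.

*Proof.* The last claim follows from Lemma 1(b).

The map $\varphi\mapsto\psi$ is continuous and piecewise affine. Take a rational $\varphi$ in the interior of a piece, a position $j\ne i$ and a bit $\beta$. By differentiability, for each $a$ all minimizing tuples $z$ share one value $\beta(z_j)=:\beta'(a)$. The derivative of $\psi$ when $\varphi_j$ moves in direction $\beta$ is $-\beta'$.

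If $\beta$ is constant on $S_j$, then $\beta'$ is constant. Otherwise, attach the graph of $\beta$ to $z_j$ and keep its second variable as a port. This exhibits $\beta'$ as a bit. Hence all transforms lie in one coset of $W$.

To identify the coset, fix $z^0_j\in S_j$ and sections $f_j\in W_j$, and take $\varphi_j=f_j+M\sum_\beta\beta(z_j^0)\beta$. For large $M$, each minimizing $z_j$ has the same bits as $z^0_j$. By (2), $\psi$ is then a section plus a constant. ∎

### 3.3 Reduced Relaxation

Let $f\in\Gamma$, and let $\operatorname{supp}m_j\subseteq S_j$ with $S_j$ free. We restrict the dual variables of $\hat f$ to the cosets $W_j$:

$$f^\flat(m)=\max\Big\{\sum_j\langle\varphi_j,m_j\rangle:\ \varphi_j\in W_j,\ \ \sum_j\varphi_j(z_j)\le f(z)\text{ on }\prod_jS_j\Big\}.\tag{3}$$

The maximum is attained at a rational $\varphi$. The *active set* of a feasible $\varphi$ consists of the tuples where equality holds. It is expressible if it is nonempty and $\varphi$ is rational. LP duality gives the following criterion.

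**(CS)** A feasible $\varphi$ is optimal at $m$ if and only if some distribution on its active set has the bit means of $m$.

Put $E^\flat=f_0+\sum_cf_c^\flat$.

**Statement 3.** The value $f^\flat(m)$ does not depend on the choice of the $S_j$. The function $f^\flat$ is continuous on free tuples and polyhedral on each $\prod_j\Delta(S_j)$, and $f^\flat\le\hat f$. If $m,m'$ are free and $m'_j\preceq m_j$ for all $j$, then $f^\flat(m')\le f^\flat(m)$.

*Proof.* By Lemma 3, we may replace $\varphi_i$ by the transform $\psi$ of the other $\varphi_j$. This does not decrease the objective, and the result is feasible for every choice of $S_i$. Changing one set at a time proves independence. Since $\psi\in U$ for rational $\varphi$, changing one distribution at a time proves monotonicity. The other claims follow from (3), because there are finitely many free sets. ∎

## 4 Half-Integrality

In §4 and §5 the language is tame.

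A *literal* is a condition $\beta(z_j)=1$. A set of literals is *consistent* in a relation if one of its tuples satisfies them all. A *cube* is a nonempty set of sign vectors $\zeta$ defined by equations $\zeta_k=\pm1$ and $\zeta_k=\pm\zeta_l$. It is an affine space over $\mathrm{GF}(2)$ and is closed under negating all its nonconstant coordinates. For a vector $\xi$ with entries in $[-1,1]$, let $\xi^\circ$ be obtained by replacing every entry other than $\pm1$ with $0$.

**Lemma 4.** Let $R$ be an expressible relation contained in a product of free sets.

(a) If every one or two literals of a set are consistent in $R$, then the whole set is. In particular, $b(R)$ is closed under coordinatewise majority of three vectors (cf. [2]).

(b) If $\xi\in\operatorname{conv}b(R)$, then $\xi^\circ\in\operatorname{conv}b(R)$.

(c) If a distribution with support $R$ has all bit means in $\{0,\pm1\}$, then $b(R)$ is a cube.

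*Proof.* By Statement 2(a), the tuples of $R$ over any face of $\operatorname{conv}b(R)$ form an expressible relation.

(a) Suppose $\ell_1,\dots,\ell_k$ is a minimal inconsistent set with $k\ge3$. Give the first three literals weight $1$ and the others weight $2$. Maximize the satisfied weight over $R$. On the resulting face exactly one of $\ell_1,\ell_2,\ell_3$ fails, and each of the three cases occurs.

Attach the graphs of these three bits. We obtain an expressible relation on three edges, each with one marked label, which says that exactly one argument is marked. Fixing one argument to its unmarked label gives a mark-reversing bijection between the other two edges. Composing two such bijections gives a mark-preserving one. We can therefore transfer all three arguments to one edge, so $\Gamma$ is wild, a contradiction.

Any two coordinates of a majority vector agree with one of the three given vectors. This gives the second claim.

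(b) Let $F$ be the smallest face containing $\xi$. Choose $\zeta\in F$ maximizing $\prod_{k:|\xi_k|<1}(1-\zeta_k^2)$, and let $F'$ be the smallest face containing $\zeta$. Draw three independent vertices of $F'$, each with mean $\zeta$. By (a), their majority lies in $F'$. Its mean has entries $\zeta'_k=(3\zeta_k-\zeta_k^3)/2$.

For small $\varepsilon>0$, the point $\zeta-\varepsilon(\zeta'-\zeta)$ lies in $F'$. Its $k$-th entry is smaller in absolute value than $\zeta_k$ unless $\zeta_k\in\{0,\pm1\}$. The maximum is positive, so $\zeta=\xi^\circ$.

(c) Nonconstant literals have probability $1/2$. If two of them are inconsistent, then exactly one of them holds on every tuple, which is an equation. By (a), these equations and the constant coordinates define $b(R)$. ∎

**Theorem 1.** Let $\Gamma$ be tame and $E$ a $\Gamma$-energy.

(a) $E^\flat(m)\ge\mathrm{LP}(E)$ for every free $m$.

(b) There is a relaxed optimum in which each variable is uniform on a set whose size is a power of two.

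(c) If $f_0$ and all terms are integer-valued, then $\mathrm{LP}(E)\in\frac12\mathbb Z$.

*Proof.* Assume $f_0=0$. Given a free $m^0$, we construct $h$ of the form (b) with $\hat E(h)\le E^\flat(m^0)$. This proves (a). Taking $m^0$ from Lemma 2 then makes $h$ optimal, because $E^\flat\le\hat E$.

*Choice of $h$.* Choose free sets $S_s$ with $\sum_s|S_s|$ minimal such that the minimum $\gamma$ of $E^\flat$ over $\prod_s\Delta(S_s)$ is at most $E^\flat(m^0)$. Then no minimizer is supported, at any $s$, in a proper free subset of $S_s$.

By LP duality there are rational feasible $\varphi_c$ with $\gamma=\sum_s\min_{S_s}v_s$, where $v_s=\sum_{c\ni s}\varphi_{c,s}$. Let $m$ be a minimizer. Every $\varphi_c$ is optimal at $m_c$, and $m_s$ is supported in the free set $\operatorname{argmin}_{S_s}v_s$. Hence $v_s$ is constant on $S_s$.

Let $\xi$ be the bit means of $m$. By Lemma 4(b), there are points $m'\in\prod_s\Delta(S_s)$ with bit means $\xi^\circ$. Apply Lemma 4(b) to the active sets as well. By (CS), every $\varphi_c$ is then optimal at every such $m'$, so $E^\flat(m')=\sum_s\langle v_s,m'_s\rangle=\gamma$.

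By minimality, $\xi_s^\circ$ lies in the relative interior of $\operatorname{conv}b(S_s)$. So $b(S_s)$ is a cube by Lemma 4(c). Select one label of $S_s$ for each vector in $b(S_s)$, and let $h_s$ be uniform on the selected labels. Its bit means are $\xi_s^\circ$, so $E^\flat(h)=\gamma$.

*The two relaxations agree at $h$.* Fix a term $f$. Take a rational strictly complementary pair for (3) at $h$, that is, an optimal $\varphi$ and a distribution as in (CS) whose support is the whole active set $R$. By Lemma 4(c), $b(R)$ is a cube.

Let $\psi$ be the transform at position $i$. The projection of $R$ to this position is $\{a\in S_i:\psi(a)=\varphi_i(a)\}$. The function $\psi-\varphi_i$ is nonnegative on $S_i$ and lies in $W$. Its mean is therefore determined by the bit means, and so it is zero under $h_i$. Hence it vanishes on all of $S_i$, and $R$ projects onto $S_i$.

A surjective affine map over $\mathrm{GF}(2)$ preserves uniform distributions. So the uniform distribution on $b(R)$ has uniform marginals on the $b(S_i)$. By (2), we may represent its vectors by selected labels and remain in $R$. This gives a distribution on $R$ with marginals $h$, so $\hat f(h)\le f^\flat(h)$. Summing over terms gives $\hat E(h)=\gamma$.

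*The value.* Choose sections $f_{c,s}$ of the terms and write

$$E=\sum_c\Big(f_c-\sum_{s\in c}f_{c,s}\Big)+\sum_s\Big(\sum_{c\ni s}f_{c,s}\Big).$$

In case (c), all brackets are integer-valued. The bracket for $c$ is affine in the bits on its active set $R$. The bracket for $s$ lies in $v_s+W$, so it is affine in the bits on $S_s$. The mean of an affine function over a cube is its average at two opposite points. Hence $\hat E(h)\in\frac12\mathbb Z$. ∎

## 5 Persistency

We move each variable from a given label to its relaxed optimum along a path of free distributions $m(t)$. A random label, always a median of $m(t)$, travels with it. The path is chosen so that any increase in the cost of the random labeling is paid for by an increase in the slope of $E^\flat$.

### 5.1 Medians

For $m\in\Delta$ and $y\in L$ put

$$\rho(m,y)=\sum_\beta\big(-\beta(y)\langle\beta,m\rangle\big)_++\sum_{a\ne y}\big(\tfrac12-\langle w_a,m\rangle\big)_+ .$$

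**Definition 5.** A label $y$ is a *median* of $m$ if $\rho(m,y)=0$ and some cell contains $\operatorname{supp}m\cup\{y\}$.

Every cell $S\supseteq\operatorname{supp}m$ contains a median of $m$. Indeed, if $\langle w_a,m\rangle<1/2$ for some $a$, then $m(a)>1/2$ and $a$ is the only median. Otherwise, the literals of probability above $1/2$ are pairwise consistent in $S$, and Lemma 4(a) gives a median.

For a cell $S$ and $y\in S$, the set

$$C_{S,y}=\{m\in\Delta(S):\rho(m,y)=0\}$$

is closed and convex. A distribution is supported in a cell exactly when it minimizes the function defining that cell. Hence membership in $C_{S,y}$ depends only on $\pi(m)=(\langle u_l,m\rangle)_{l\le d}$.

**Lemma 5.** Fix $f\in\Gamma$, a position $i$ and a free tuple $m$. For $j\ne i$, let $S_j$ be a cell and $y_j\in S_j$ a label with $m_j\in C_{S_j,y_j}$. There are rational $\varphi_j\in W_j$ $(j\ne i)$ whose transform $\psi$ satisfies

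$$f^\flat(m)=\langle\psi,m_i\rangle+\sum_{j\ne i}\langle\varphi_j,m_j\rangle,\qquad f(y)=\psi(y_i)+\sum_{j\ne i}\varphi_j(y_j)$$

for every median $y_i$ of $m_i$.

*Proof.* Let $S_i$ be the smallest free set containing $\operatorname{supp}m_i$. Put $m^\varepsilon_i=m_i$ and $m^\varepsilon_j=(1-\varepsilon)m_j+\varepsilon\delta_{y_j}$ for $j\ne i$. For small $\varepsilon>0$, a rational $\varphi$ optimal at $m^\varepsilon$ is also optimal at $m$. Replace $\varphi_i$ by $\psi$. This gives the first equation. By (CS), the active set carries a distribution $\nu$ with the bit means of $m^\varepsilon$.

Let $y_i$ be a median of $m_i$, with a cell $S'\supseteq\operatorname{supp}m_i\cup\{y_i\}$. Then $S'\supseteq S_i$. Let $R$ be the active set in $S'\times\prod_{j\ne i}S_j$. It contains $\operatorname{supp}\nu$.

Consider the literals satisfied by $y$. Under $\nu$, those at positions $j\ne i$ have probability above $1/2$, and those at position $i$ have probability at least $1/2$. So any two are consistent in $R$, except possibly when both are at position $i$. Such a pair is consistent too, because by the definition of $\psi$ some tuple of $R$ has $i$-th entry $y_i$. Lemma 4(a) gives $b(y)\in b(R)$, and (2) gives $y\in R$. ∎

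### 5.2 Paths

**Lemma 6.** Let $x\in L$, $h\in\Delta$ and $\kappa>0$. There are a continuous path $m\colon[0,1]\to\Delta$ of free distributions, a countable closed set $Z\subseteq[0,1]$, and a map $P\colon[0,1]\setminus Z\to\Delta$ such that:

- **(P1)** $m(0)=\delta_x$ and $m(1)\preceq h$;
- **(P2)** on each component of $[0,1]\setminus Z$, the path $m$ is affine, $P$ is constant, and $P(t)$ is supported on medians of $m(t)$;
- **(P3)** for every $u\in U$, the function $t\mapsto\kappa\langle u,m(t)\rangle-\int_0^t\langle u,P\rangle$ is convex.

With two labels, (P3) says that $\kappa\dot m-P$ is constant. The path then speeds up at the moment its median switches.

*Proof.* *Step 1: a discrete path.* Fix $N$. Put $\varepsilon=1/(\kappa N)$, $m_0=P_0=\delta_x$ and $m_N=h$. For $0<k<N$ we find $m_k,P_k\in\Delta$ such that $P_k$ is supported on medians of $m_k$ and

$$\langle u,D_k\rangle\ge0\ \ (u\in U),\qquad D_k=m_{k-1}+m_{k+1}+\varepsilon P_{k-1}-2m_k-\varepsilon P_k.\tag{4}$$

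For a positive integer $M$, consider a game with three players for each $k$. Write $v_k=w_0+\sum_{l\le M}\lambda_{kl}u_l$.

- The first player chooses $\lambda_k\in[0,M]^M$ to minimize $\langle v_k,D_k\rangle$.
- The second chooses $m_k\in\Delta$ to minimize $\langle v_k,m_k\rangle$.
- The third chooses $P_k\in\Delta$ to minimize $\langle v_k+\rho(m_k,\cdot),P_k\rangle$.

The costs are continuous and affine in each player's own strategy. By Kakutani's fixed-point theorem there is an equilibrium.

At an equilibrium, $m_k$ is supported in the cell $S=\operatorname{argmin}v_k$. Since $S$ contains a median of $m_k$, the distribution $P_k$ is supported on medians in $S$. The vector $D_k$ has total mass zero and is nonnegative outside $S$, so $\langle v_k,D_k\rangle\ge0$. Optimality of $\lambda_k$ now gives

$$M\sum_{l\le M}\big(-\langle u_l,D_k\rangle\big)_+\le\langle w_0,D_k\rangle .$$

The right side is bounded independently of $M$. A limit point as $M\to\infty$ satisfies (4). It keeps the median property because the sets $C_{S,y}$ are closed.

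*Step 2: a continuous path.* Let $m^N$ interpolate the values $m^N(k/N)=m_k$ linearly. Let $Q^N(t)$ be the integral over $[0,t]$ of the step function equal to $P_k$ on $[k/N,(k+1)/N)$. By (4), the function $\langle u,\kappa m^N-Q^N\rangle$ is convex for each $u\in U$. It is bounded uniformly in $N$, and the $Q^N$ are uniformly Lipschitz.

Along a subsequence, $Q^N$ converges uniformly to some $Q$, and $\pi(m^N)$ converges locally uniformly on $(0,1)$. Bounded convex functions have one-sided limits, so this limit extends continuously to $[0,1]$. Lift it to a continuous path $m$ in $\Delta$ by a piecewise affine right inverse of $\pi$, obtained by triangulating the polytope $\pi(\Delta)$.

Each $\langle u,\kappa m-Q\rangle$ is convex. The approximating functions lie below their chords over $[0,1]$, which gives $m(0)\preceq\delta_x$ and $m(1)\preceq h$. This is (P1). Closedness of the sets $\pi(C_{S,y})$ shows that every $m(t)$ has a median. It also shows, for $0<t<1$, that

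$$\text{if }y\text{ is not a median of }m(t),\text{ then coordinate }y\text{ of }Q\text{ is constant near }t.\tag{5}$$

*Step 3: straightening.* Define the *type* of $t$ as $T(t)=\{(S,y):m(t)\in C_{S,y}\}$. There are finitely many types, and all types near $t$ are subsets of $T(t)$. Call an interval $[z,z']$ *flat* if $T(t)\subseteq T(z)=T(z')$ for all $t\in[z,z']$.

We claim that each closed interval $J\subseteq[0,1]$ contains a countable closed set, including its endpoints, whose complementary intervals have flat closures. We use induction on the number of types in the interior of $J$. If there are none, $J$ is a point.

Otherwise, compactness lets us write the interior of $J$ as a locally finite union of non-overlapping closed intervals $J'$ with the following property: all types on $J'$ are contained in one type $T$ that occurs in the interior of $J$. The points of $J'$ of type $T$ form a closed set. If it is nonempty, the interval between its extreme points is flat. The rest of $J'$ consists of at most two intervals whose interiors miss the type $T$, and induction applies to their closures. The union of all resulting sets with the endpoints of $J$ proves the claim.

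Take such a set $Z$ for $[0,1]$. On each complementary interval $(z,z')$, replace $m$ and $Q$ by their linear interpolations, and let $P\in\Delta$ be the slope of $Q$. This preserves continuity and convexity. Since $Z$ has measure zero, (P3) holds.

If $P(y)>0$ on $(z,z')$, then (5) and flatness give a cell $S$ with $m(z),m(z')\in C_{S,y}$. By convexity, $y$ is a median along the whole chord. This gives (P2) and shows that the new path is free. ∎

### 5.3 Convexity Along Paths

Let $f^\times(P_1,\dots,P_n)$ be the expectation of $f$ when its arguments are drawn independently from the $P_j$.

**Lemma 7.** Let $f\in\Gamma$. For each position $j$, let $(m_j,Z_j,P_j)$ be a path from Lemma 6, all with the same $\kappa$. Then

$$\Theta(t)=\kappa f^\flat(m(t))-\int_0^tf^\times(P)$$

is convex on $[0,1]$.

*Proof.* First suppose that the sets $Z_j$ are pairwise disjoint on an open interval, and let $t_0$ lie in that interval. There is a position $i$ such that, for all $j\ne i$, the path $m_j$ is affine and $P_j$ is constant near $t_0$. Nonnegativity then gives $\operatorname{supp}m_j(t)\subseteq\operatorname{supp}m_j(t_0)$ near $t_0$.

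Fix $y_j\in\operatorname{supp}P_j(t_0)$ for $j\ne i$, and apply Lemma 5 at $m(t_0)$. For $t$ near $t_0$, feasibility in (3) gives

$$f^\flat(m(t))\ge\langle\psi,m_i(t)\rangle+\sum_{j\ne i}\langle\varphi_j,m_j(t)\rangle,$$

with equality at $t_0$. For $t$ near $t_0$, every median of $m_i(t)$ is a median of $m_i(t_0)$. So for almost all such $t$,

$$\mathbb E_{y_i\sim P_i(t)}f(y)=\langle\psi,P_i(t)\rangle+\sum_{j\ne i}\varphi_j(y_j).$$

Since $\psi\in U$, (P3) shows that $\kappa f^\flat(m(t))-\int_{t_0}^t\mathbb E_{y_i\sim P_i}f(y)$ is bounded below near $t_0$ by a convex function that touches it at $t_0$. Averaging over independent $y_j\sim P_j(t_0)$ gives the same property for $\Theta$. A continuous function with a local supporting line at every point of an open interval is convex there.

In general, shift the $j$-th path in time by $\eta_j$. The shifted sets are pairwise disjoint unless some $\eta_i-\eta_j$ lies in a fixed countable set. We can thus let the shifts tend to zero through disjoint configurations. The function $f^\flat$ is continuous, and translation is continuous in $L^1$. So on compact subintervals of $(0,1)$, up to additive constants, $\Theta$ is a pointwise limit of convex functions. By continuity it is convex on $[0,1]$. ∎

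**Theorem 2.** Every tame language is weakly persistent.

*Proof.* Let a relaxed optimum of $E$ equal $\delta_{a_s}$ for $s\in\mathcal A$. Put

$$E^*=\min\{E(y):y_s=a_s\text{ for all }s\in\mathcal A\}.$$

We show that $E^*\le E(x)$ for every labeling $x$.

Take the free optimum $h$ from Lemma 2, and fix $\kappa>0$. For each variable $s$, take a path from Lemma 6 for $x_s$ and $h_s$. Let $E^\times(P)$ be the expected energy of a labeling with independent entries $y_s\sim P_s$. Each term has distinct variables, so summing Lemma 7 over the terms shows that

$$\Theta(t)=\kappa E^\flat(m(t))-\int_0^tE^\times(P)$$

is convex. We compare its slopes at the two ends.

*Near $t=1$.* By (P1) and Statement 3, $E^\flat(m(1))\le\hat E(h)=\mathrm{LP}(E)$. By Theorem 1(a), $E^\flat(m(t))\ge\mathrm{LP}(E)$ for all $t$. For $s\in\mathcal A$ we have $m_s(1)=\delta_{a_s}$, so $a_s$ is the only median near $t=1$. Hence $E^\times(P)\ge E^*$ there, and for small $t>0$,

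$$\frac{\Theta(1)-\Theta(1-t)}{t}\le-E^*.$$

*Near $t=0$.* Here $x_s$ is the only median of $m_s(t)$, so $E^\times(P)=E(x)$. Apply (P3) to $w=w_{x_s}$. The resulting convex function vanishes at $0$, is at most $\kappa\max w$ at $1$, and equals $\kappa\langle w,m_s(t)\rangle$ for small $t$. Therefore $m_s(t)$ has mass at most $t\max w$ outside $x_s$.

For small $t$, both $x$ and $m(t)$ lie in one product $\prod_s\Delta(S_s)$ with free $S_s$. The function $E^\flat$ is Lipschitz on each of these finitely many products. So there is a constant $C$, independent of $\kappa$, such that for small $t>0$,

$$\frac{\Theta(t)-\Theta(0)}{t}\ge-E(x)-\kappa C.$$

Convexity gives $E^*\le E(x)+\kappa C$. Let $\kappa\to0$. ∎

## 6 Characterization

A wild language can encode linear equations, much as in [17]. Let $(A,B)$ be a gadget for the relation in Definition 2, and write $z_s=m_s(q)$. Consider a system of equations

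$$z_r+z_s+z_t=1,\tag{6}$$

each in three distinct unknowns. Its *energy* is a sum of copies of $A$, one per equation, which share only ports.

By (G1), (G2) and convexity, the ports of the minimizers of $\hat A$ are supported in $\{p,q\}$ and range over exactly the nonnegative solutions of one equation. The system always has the solution $z\equiv1/3$, so all copies can be minimized together. Hence the relaxed optima project exactly onto the nonnegative solutions of the system. The labelings among them project exactly onto its $0$-$1$ solutions.

**Theorem 3.** For an anchored language $\Gamma$, the following are equivalent.

(a) $\Gamma$ is tame.

(b) $\Gamma$ is weakly persistent.

(c) $\Gamma$ is strongly persistent.

(d) $\mathrm{LP}(E)\in\frac12\mathbb Z$ for every $\Gamma$-energy with integer-valued terms and constant.

(e) There is an $N$ such that every $\Gamma$-energy has a relaxed optimum with all $m_s(a)\in\frac1N\mathbb Z$.

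*Proof.* Theorems 1 and 2 show that (a) implies (b), (d) and (e).

Assume (b). Suppose $m_s=\delta_a$ in all relaxed optima, and let $x$ be an optimal labeling. Add the term $\varepsilon w_{x_t}$ at every variable $t$, with $\varepsilon>0$ small and rational. Then $x$ is the unique optimal labeling. By (Lex), all relaxed optima still have $m_s=\delta_a$. So $x_s=a$, which proves (c).

It remains to show that (c), (d) and (e) fail when $\Gamma$ is wild. Take the energy of the system

$$z_0+z_1+z_2=z_0+z_2+z_3=z_0+z_1+z_3=1.$$

Its only $0$-$1$ solution is $(1,0,0,0)$, while $(0,\frac12,\frac12,\frac12)$ is also a solution. Add $\varepsilon w_p(x_0)$ with $\varepsilon>0$ small. All relaxed optima now have $m_0=\delta_p$, and all optimal labelings have $x_0=q$. So (c) fails.

Next, use $w_p$ to force one unknown $o$ to zero. The equation $z+\bar z+o=1$ then expresses $\bar z=1-z$, and applying it twice makes a copy $z'$ of $z$. The equations $z_1+z_1'+o=1$ and $z_{k+1}+z'_{k+1}+\bar z_k=1$ force $z_k=2^{-k}$. So (e) fails.

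Finally, scale this energy by a large integer so that its terms, its constant and its relaxed minimum are integers. Add a fixed multiple $w$ of $w_p$, with integer terms and constant, at the variable of $z_k$. By (Lex), the relaxed minimum becomes an integer plus $w(q)2^{-k}$. For large $k$, (d) fails. ∎

We now return to the sufficient condition of [21]. A *pixel-wise mapping* is a family $p=(p_s\colon L\to L)_{s\in\mathcal V}$. Its linear extension $[p]$ pushes forward each local distribution of $\mu\in\Lambda$. Write $\langle f,\mu\rangle$ for the LP objective. A linear map $\Phi$ is *$\Lambda$-improving* if $\langle f,\Phi\mu\rangle\le\langle f,\mu\rangle$ for all $\mu\in\Lambda$.

**Corollary 1.** Let $\Gamma$ be tame, and let $h$ be a relaxed optimum of a $\Gamma$-energy. There is a $\Lambda$-improving convex combination of maps $[p]$, each of which has $p_s\equiv a$ whenever $h_s=\delta_a$.

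*Proof.* Fix a rational $\mu\in\Lambda$. Define an energy $E'$ with constant $f_0$ on the variables $(s,a)\in\mathcal V\times L$. For every $c$ and $z\in\operatorname{supp}\mu_c$, put the term $\mu_c(z)f_c$ on the variables $(s,z_s)$, $s\in c$. Labelings of $E'$ are pixel-wise mappings, and $E'(p)=\langle f,[p]\mu\rangle$.

Averaging a relaxed labeling of $E'$ with weights $\mu_s(a)$ gives one of $E$ with no larger value. So $m'_{s,a}=h_s$ is a relaxed optimum of $E'$. Theorem 2 gives a mapping $p$ of the required form with $E'(p)\le E'(\mathrm{id})=\langle f,\mu\rangle$. By continuity, such a $p$ exists for every $\mu\in\Lambda$. The minimax theorem completes the proof. ∎

## 7 Algorithms

Terms are given by tables of integers. The algorithm below is the LP-branching scheme of [7].

**Theorem 4.** If $\Gamma$ is tame, a $\Gamma$-energy with gap $g$ can be minimized in time $K^{2g}$ times a polynomial in the input size, and tightness can be decided in polynomial time. If $\Gamma$ is wild, deciding tightness is NP-hard.

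*Proof.* Let $\Gamma$ be tame. By (Lex), fixing variables is equivalent to adding large integer multiples of anchors. So Theorems 1(c) and 2 apply to energies with fixed variables.

Given a bound $g$, proceed as follows. If some unfixed variable can be fixed without increasing the relaxed minimum, fix it. By persistency, this preserves the discrete minimum. Otherwise, branch on the $K$ labels of any unfixed variable. Each branch increases the relaxed minimum by at least $1/2$. Discard a branch once its relaxed minimum exceeds $\mathrm{LP}(E)+g$.

The search tree has $O(K^{2g+1})$ nodes. Trying $g=0,\frac12,1,\dots$ gives the stated time, and the run with $g=0$ decides tightness.

If $\Gamma$ is wild, the energy of a system (6) has a tight relaxation exactly when the system has a $0$-$1$ solution. Deciding this is the NP-complete positive 1-in-3 SAT problem [20]. ∎

A tighter tractable relaxation cannot restore persistency to a wild language unless P = NP. Suppose a polytope between the marginal polytope and $\Lambda$ admitted polynomial-time linear optimization and were weakly persistent for $\Gamma$. On the energy of a system (6), fix variables one at a time while keeping the minimum over this polytope equal to $\mathrm{LP}(E)$. By persistency, this process reaches a complete labeling exactly when the system has a $0$-$1$ solution.

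## 8 Special Cases

### 8.1 Lattices

Let $L$ be a finite lattice. Call $f$ *switched submodular* if it becomes submodular after the order is reversed in some of its arguments. The reversed arguments may depend on $f$. For two labels, this class includes every pairwise function.

**Corollary 2.** On every finite lattice, the language of switched submodular functions is tame, and hence persistent.

*Proof.* The functions $[x\not\le a]+[x\not\ge a]$ are submodular anchors.

We use the doubling construction of [16, 6]. Replace each variable by two copies, one with the order of $L$ and one with the reverse order. Replace each term by two submodular copies on complementary sets of these variables. Let $E_2$ be the resulting energy, with constant $2f_0$.

The relaxation of an energy whose terms are submodular on a finite lattice is tight [11]. To use one lattice for all variables, take $L\times L^{\rm op}$ and let the terms ignore the unused component. Hence $\min E_2=\mathrm{LP}(E_2)$. Copying and averaging relaxed labelings gives $\mathrm{LP}(E_2)=2\,\mathrm{LP}(E)$. So condition (d) of Theorem 3 holds. ∎

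The lattice need not be distributive or modular.

### 8.2 Arbitrary Unary Terms

Call labels $a,b$ *twins* if, for every $f\in\Gamma$ and every position, replacing $a$ by $b$ changes $f$ by an amount independent of the other arguments. At each variable of an energy, the more expensive of two twins can be discarded.

**Theorem 5.** Let $\Gamma$ contain all rational unary functions and have no twins.

(a) If $K\ne4$, then $\Gamma$ is tame if and only if all its members are switched submodular for one common linear order of $L$.

(b) If $K=4$ and $\Gamma$ is pairwise, there is exactly one further tame case. In it, $L$ can be identified with $\{\pm1\}^2$ so that every pairwise member is, up to unary terms, a multiple of the product of one coordinate from each argument.

*Proof.* Sufficiency for a linear order is Corollary 2. In the further case, the relaxation coincides with that of a quadratic pseudo-Boolean function of the coordinates, so Theorem 3(d) holds.

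Let $\Gamma$ be tame. Every nonempty subset of $L$ is free, and bits separate labels by Statement 2(c). Apply Lemma 4(a) to three labels. Their majority is one of them, so that label lies between the other two in the Hamming metric of bit vectors.

By a theorem of Menger [14], a metric space in which every three points are collinear either embeds in the real line or consists of four points. In the latter case the points can be arranged in a cycle so that each lies between its two neighbors (see also [15]).

*The line.* A bit that agrees on two labels takes the same value between them. So the nonconstant bits are thresholds of the order. All thresholds occur, since bits separate labels. Thus $W=\mathbb R^L$ and $f^\flat=\hat f$.

Fix $f$, and let every $m^\circ_j$ be uniform on the two ends of the order. At $m^\circ$, all nonconstant bits have mean zero. By strict complementarity and Lemma 4(c), there are tuples $z,\bar z$, with opposite ends in every position, such that $\hat f(m^\circ)=\frac12(f(z)+f(\bar z))$. Reverse arguments so that $z$ is the bottom tuple.

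Given tuples $x,y$, put $m_j=\frac12(\delta_{x_j}+\delta_{y_j})$. Choose a rational $\varphi$ optimal at $(1-\varepsilon)m+\varepsilon m^\circ$ for small $\varepsilon>0$, with all $S_j=L$. It is also optimal at $m$. By Lemma 4(b) and (CS) it is optimal at $m^\circ$, so its active set $R$ contains $z$ and $\bar z$.

Taking majorities with $z$ and $\bar z$ shows that $R$ is closed under $\wedge$ and $\vee$. The set $R$ carries a distribution with marginals $m$. The meet and join of its support are $x\wedge y$ and $x\vee y$, so both lie in $R$. Hence

$$f(x\wedge y)+f(x\vee y)=\sum_j\big(\varphi_j(x_j)+\varphi_j(y_j)\big)\le f(x)+f(y).$$

*The cycle.* Up to sign, the only nonconstant bits are the two coordinates $\beta_1,\beta_2$ of the square. By Statement 2(c), a pairwise function has the form $f(a,e)=\sum_{k,l}J_{kl}\beta_k(a)\beta_l(e)$ plus unary terms.

Every pair $\{p,q\}$ is an edge, so all thresholds of $f(\cdot,p)-f(\cdot,q)$ are bits. They are nested, so this difference depends on only one coordinate. Thus each column of $J$, and the sum of the two columns, has at most one nonzero entry. It follows that $J$ has at most one nonzero row. By symmetry, it has at most one nonzero column. ∎

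For two labels and arbitrary unary costs, Theorem 5 says that a higher-order language is persistent exactly when each of its functions becomes submodular after complementing some arguments. It also shows that the Potts model with $K\ge3$ labels is wild, in agreement with [18].

## Conclusion

For anchored finite-valued languages, persistency, half-integrality of the optimal value and bounded denominators are equivalent. Unless P = NP, they are also equivalent to fixed-parameter tractability in the integrality gap. For a tame language, every integer variable of a relaxed optimum can be fixed without further verification. For a wild language, persistency has to be certified on the instance, for example by the methods of [21, 22].

The proof uses finite costs to define bits and transforms, and it uses distinct variables in each term to round independently. We have not treated languages with hard constraints. We also leave open how to decide tameness for a given finite language outside the cases of Theorem 5.
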